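\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Abb}{{\mathbb{A}}}
\newcommand{\Gbb}{{\mathbb{G}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Qbb}{{\mathbb{Q}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\fa}{{\mathfrak{a}}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title{Chern classes of birational varieties by localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aluffi proved that the total Chern classes of two $K$-equivalent
nonsingular varieties are push-forwards of a single rational class. We
give a short proof that uses resolution of singularities and Bott's
residue formula for one action of the multiplicative group. It needs
no weak factorization, no motivic or $p$-adic integration, and no
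Chern classes of singular varieties.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}\label{intro}

The source and the target of a projective birational morphism can be
placed at the two ends of a $\Gbb_m$-action on a variety of one more
dimension. Bott's residue formula then relates their Chern classes,
with corrections from the fixed points that lie in between. We show
that, for a suitable combination of such relations, every correction
is zero, because the action preserves a volume form. This gives a
direct proof of the following theorem of Paolo Aluffi
(\cite{Al1}, Theorem~1.1).

\begin{theorem}\label{main}
Let $V$ and $W$ be nonsingular varieties over an algebraically closed
field of characteristic~$0$, and let
$$\xymatrix{
& Z \ar[ld]_v \ar[rd]^w \\
V \ar@{-->}[rr] & & W
}$$
be a resolution of indeterminacies of a birational map, in which $v$
and $w$ are proper birational morphisms with the same Jacobian ideal.
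Then some class $C\in (A_*Z)_\Qbb$ satisfies
$$v_*(C)=c(TV)\cap [V]\quad\text{and}\quad w_*(C)=c(TW)\cap [W]$$
in the rational Chow groups of $V$ and $W$.
\end{theorem}

The varieties need not be complete or quasi-projective. Among the
consequences drawn in \cite{Al1} are the equality of the Chern numbers
$c_1^i\cdot c_{n-i}$ of $V$ and $W$ in the complete case, and the fact
that the Chern classes of all crepant resolutions of a variety have
the same push-forward.

The earlier proofs known to us follow one of two routes. The first
applies MacPherson's natural transformation \cite{Mac} to an identity
of Denef and Loeser for the Euler characteristics of the fibers of a
modification. That identity comes from $p$-adic integration
\cite{DL1}, from motivic integration (\cite{DL2}; see also
\cite{dFLNU}), or, as in \cite{Al1}, from the weak factorization
theorem \cite{AKMW}. The second route computes the effect of one smooth
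blow-up on a characteristic class and then invokes weak factorization.
It is taken in \cite{Al2} for Chern classes, and in \cite{BL} and
\cite{Wang} for elliptic classes. Our argument needs only the two
general tools recalled in \S\ref{basicsec}. It involves no Euler
characteristics, no Grothendieck ring, and no formula for the Chern
classes of a blow-up.

Both of our lemmas have precedents. The variety in
Lemma~\ref{cobordism} is W{\l}odarczyk's birational cobordism
\cite{Wl}, in the form used in \S2 of \cite{AKMW}. Its construction is
the short opening step of the proof of weak factorization; we use none
of the later steps. Lemma~\ref{balance} is a Chow group version of a
symmetry among the weights of a circle action, due to Hattori
\cite{Hat} for isolated fixed points and to Ping Li in general (see
\cite{Li}, Theorem~2.2 and Corollary~2.3). Our proof of it passes to
the fixed loci of finite subgroups, a device familiar from rigidity
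theorems such as \cite{BT}.

The closest earlier arguments concern elliptic genera. Totaro
\cite{Tot} uses rigidity under torus actions to treat classical flops,
and Waelder \cite{Wae} uses it to treat a smooth blow-up. Han and Liu
\cite{HL} treat a smooth blow-up by circle localization on the
deformation to the normal cone. The last two papers reach general
birational maps through weak factorization. What we believe to be new
is that, for the total Chern class, one can localize on the whole
cobordism at once, however complicated its fixed locus and stabilizers
may be.

We prove a push-forward formula for one morphism in \S\ref{basicsec},
and apply it to $v$ and $w$ in \S\ref{proofsec}.

\section{The basic formula}\label{basicsec}

The ground field is algebraically closed of characteristic~$0$, and
Chow groups have rational coefficients. For $Y$ nonsingular we write
$c(Y)=c(TY)\cap[Y]$, summed over the components if there are several.
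Push-forwards by closed embeddings are omitted from the notation. We
put $G=\Gbb_m$, and use the following standard results.

\smallskip
{\bf Resolution.} Let $X$ be a variety and $S\subsetneq X$ a closed
subset containing its singular locus. There is a projective birational
morphism $R(X,S)\to X$ from a nonsingular variety, which is an
isomorphism over $X\setminus S$, and under which the preimage of $S$ is
a divisor with simple normal crossings. Its formation commutes with
pull-back by smooth morphisms, and a $G$-action on $X$ preserving $S$
lifts to $R(X,S)$. (In \cite{Kol}, apply Theorem~3.36 to $X$ and then
Theorem~3.35 to the pull-back of the ideal of $S$; see 3.9.1 there for
group actions.)

\smallskip
{\bf Localization.} Let $G$ act on a nonsingular variety $Y$. The fixed
locus of a closed subgroup of $G$ is nonsingular, and its tangent
spaces are the invariant parts of those of $Y$ (\cite{Iv}). Let $h$ be
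the equivariant first Chern class of the standard character. After $h$
is inverted, every equivariant Chow class $\xi\in A^G_*Y$ satisfies
$$\xi=\sum_F\frac{\xi|_F}{c^G_{\rm top}(N_FY)},$$
where $F$ runs over the components of $Y^G$ (\cite{EG}, Theorem~2).
Completeness is not required. If $G$ acts trivially on $V$, then
$A^G_*V=(A_*V)[h]$.

\smallskip
{\bf Notation.} Let $V$ be a nonsingular variety of dimension $n$, and
let $\fa$ be a nonzero ideal sheaf with zero locus $A\subset V$. Let
$Z$ be the blow-up of $\fa$, and $Z_0\subset Z$ the preimage of the set
$A$. Put $Z'=R(Z,Z_0)$, and let $v':Z'\to V$ be the induced morphism.
Let $E_j$, $j\in J$, be the components of the preimage of $Z_0$ in
$Z'$, and let $\sum\mu_jE_j$ be the divisor of the Jacobian of $v'$.
For $I\subset J$ put
$$E_I=\bigcap_{i\in I}E_i,\qquad b_i=-\frac{\mu_i}{\mu_i+1},\qquad
b_I=\prod_{i\in I}b_i,$$
so that $E_\emptyset=Z'$ and $b_\emptyset=1$.

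\begin{theorem}\label{basic}
With this notation,
$$c(V)=v'_*\sum_{I\subset J}b_I\,c(E_I).$$
\end{theorem}

We will obtain this formula as a linear combination of instances of
the following lemma, in which birational geometry plays no role.

\begin{lemma}\label{balance}
Let $G$ act on a nonsingular, possibly disconnected variety $Y$, and
let $\pi:Y\to V$ be a proper invariant morphism. For a component $F$ of
$Y^G$, let $\sigma_Y(F)$ be the sum of the weights of $G$ on $T_pY$,
for any $p\in F$. Then
$$\sum_F\sigma_Y(F)\,\pi_*c(F)=0.$$
\end{lemma}

\begin{proof}
For $m\ne0$ let $r_m(F)$ be the multiplicity of the weight $m$ in
$N_FY$, and put $\gamma_m=\sum_F r_m(F)\,\pi_*c(F)$. The sum in the
statement is $\sum_m m\gamma_m$, so it suffices to show that
$\gamma_m=\gamma_{-m}$.

The equivariant Chern roots of $N_FY$ have the form $x_i+m_ih$, where
the $x_i$ are ordinary Chern roots and the $m_i\ne 0$ are the weights.
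Localizing the total Chern class of $Y$ and pushing forward gives
$$\pi_*\bigl(c^G(TY)\cap[Y]\bigr)
=\sum_F\pi_*\Bigl(\prod_i\Bigl(1+\frac1{x_i+m_ih}\Bigr)\cap c(F)\Bigr)$$
in $(A_*V)[h,h^{-1}]$. The left-hand side is a polynomial in $h$. The
product on the right is $1+(\sum_i 1/m_i)h^{-1}+O(h^{-2})$. Comparing
coefficients of $h^{-1}$, we get
\begin{equation}\label{reciprocal}
\sum_{m\ne0}\frac{\gamma_m}{m}=0.
\end{equation}

Now let $N\ge1$, and apply \eqref{reciprocal} to the locus in $Y$ fixed
by the $N$-th roots of unity. This locus is nonsingular, $G$-invariant
and proper over~$V$. It has the same fixed components $F$ as $Y$, and
its normal weights along $F$ are those $m_i$ that are divisible by $N$.
Hence
$$\sum_{\ell\ge1}\frac{\gamma_{\ell N}-\gamma_{-\ell N}}{\ell N}=0.$$
Only finitely many $\gamma_m$ are nonzero, so descending induction on
$N$ gives $\gamma_N=\gamma_{-N}$.
\end{proof}

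Next we construct the variety to which the lemma will be applied. We
allow $J$ to be enlarged by indices $j$ with $E_j=\emptyset$ and
$\mu_j\ge0$, which has no effect on Theorem~\ref{basic}.

\begin{lemma}\label{cobordism}
After such an enlargement of $J$, there exist a nonsingular $G$-variety
$B$ of dimension $n+1$, a proper invariant morphism $\pi:B\to V$, and a
simple normal crossing divisor in $B$ with invariant components $D_j$,
$j\in J$, with the following properties.
\begin{enumerate}
\item[(a)] Two of the components of $B^G$ are $Z'$ and a copy
$V_\infty$ of $V$. Their normal weights are $1$ and $-1$, and $\pi$
restricts on them to $v'$ and to the identity, respectively.
\item[(b)] $D_j\cap Z'=E_j$ and $D_j\cap V_\infty=\emptyset$ for all $j$.
\item[(c)] Locally over $V$, there is an invariant rational
$(n+1)$-form $\omega$ on $B$ with divisor $\sum\mu_jD_j-Z'-V_\infty$.
\end{enumerate}
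\end{lemma}

\begin{proof}
Let $G$ act on $V\times\Pbb^1$ by scaling the coordinate $t$ of
$\Pbb^1$. Let $X$ be the blow-up of $V\times\Pbb^1$ along the subscheme
of $V\times\Abb^1$ with ideal $(\fa,t)$, and let $S\subset X$ be the
preimage of $A\times\{0\}$. Put $B=R(X,S)$, and let the $D_j$ be the
components of the preimage of $S$. They are invariant because $G$ is
connected. The morphism $B\to V\times\Pbb^1$ is an isomorphism over the
complement of $A\times\{0\}$, which gives the assertions in (a) and (b)
about $V_\infty=V\times\{\infty\}$.

Over an affine open set $\Spec P$ of $V$, a nonzero element $f\in\fa$
defines a chart $Z_f=\Spec P[\fa/f]$ of $Z$, and a chart
$$\Spec P[\fa/f,\,t/f]=Z_f\times\Abb^1$$
of $X$, with coordinate $u=t/f$ on $\Abb^1$. The latter charts glue to
an open subset $L\subset X$, which is a line bundle over $Z$ with $G$
acting by scalars. Its zero section is the proper transform of
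$V\times\{0\}$, and $S\cap L$ is the preimage of $Z_0$. Since $L\to Z$
is smooth, the part of $B$ over $L$ is the line bundle $L\times_ZZ'$
over $Z'$. The $D_j$ that meet it cut out the preimages of the
components $E_j$, and we index them accordingly; the other $D_j$
receive new indices. Identifying $Z'$ with the zero section completes
the proof of (a) and (b).

For (c), take a local generator $\alpha$ of $\Omega^n_V$ and put
$$\omega=\pi^*\alpha\wedge\frac{dt}{t}.$$
This form is invariant, and its orders along divisors do not depend on
the choice of $\alpha$. Away from the $D_j$ its divisor is
$-Z'-V_\infty$. Over the charts above it equals
${v'}^*\alpha\wedge du/u$, so its order along $D_j$ is $\mu_j$ whenever
$E_j\ne\emptyset$.

For a new index $j$, define $\mu_j$ to be the order of $\omega$ along
$D_j$. We must check that $\mu_j\ge0$. If $z$ is an equation for $D_j$
at its generic point, then $dt/t$ is an integer multiple of $dz/z$ plus
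a regular form. The $n$-form $\pi^*\alpha$ pulls back to zero on $D_j$,
because $\pi(D_j)\subset A$ has dimension less than $n$. So
$\pi^*\alpha\wedge dz$ is divisible by $z$, and $\omega$ is regular at
the generic point of $D_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{basic}]
Put $D_I=\bigcap_{i\in I}D_i$, with $D_\emptyset=B$. For a component
$F$ of $B^G$, let $m_j(F)$ be the weight of $G$ on $\cO(D_j)|_F$. At
points of $F\cap D_j$ this is the weight of the normal line to $D_j$.
If $F\not\subset D_j$ it is zero, since the canonical section of
$\cO(D_j)$ is invariant and does not vanish identically on~$F$.

Apply Lemma~\ref{balance} to each $D_I$, multiply by $b_I$, and add.
The fixed locus of $D_I$ is the disjoint union of the $F\cap D_I$, so
we obtain
\begin{equation}\label{sum}
\sum_F\ \sum_{I\subset J}b_I\Bigl(\sigma_B(F)-\sum_{i\in I}m_i(F)\Bigr)
\pi_*c(F\cap D_I)=0.
\end{equation}

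Fix $F$, write $\sigma=\sigma_B(F)$ and $m_j=m_j(F)$, and let
$K=\{j: F\subset D_j\}$. The expression in parentheses depends only on
$I\cap K$, while $F\cap D_I$ depends only on $I\setminus K$. The
contribution of $F$ to \eqref{sum} therefore factors as
$$\lambda_F\sum_{I\subset J\setminus K}b_I\,\pi_*c(F\cap D_I),
\qquad
\lambda_F=\sum_{I\subset K}b_I\Bigl(\sigma-\sum_{i\in I}m_i\Bigr).$$
Since $1+b_j=1/(\mu_j+1)$ and $b_j/(1+b_j)=-\mu_j$, we have
$$\lambda_F=\Bigl(\sigma-\sum_{j\in K}\frac{b_j\,m_j}{1+b_j}\Bigr)
\prod_{j\in K}(1+b_j)
=\frac{\sigma+\sum_{j\in J}\mu_jm_j}{\prod_{j\in K}(\mu_j+1)}.$$

Suppose that $F$ is neither $Z'$ nor $V_\infty$, so that it is disjoint
from both. At a point of $F$, the invariant form $\omega$ generates the
line bundle $\Omega_B^{n+1}(-\sum\mu_jD_j)$. The weight of this bundle
on $F$, which is $-\sigma-\sum\mu_jm_j$, must then be zero. Thus
$\lambda_F=0$.

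For $F=Z'$ and $F=V_\infty$ the set $K$ is empty, and $\lambda_F$ is
$1$ and $-1$ respectively. By (a) and (b), equation \eqref{sum} reduces
to
\[\sum_{I\subset J}b_I\,v'_*c(E_I)-c(V)=0.\qedhere\]
\end{proof}

\section{Proof of the theorem}\label{proofsec}

It remains to present $v$ and $w$ as blow-ups with the same subset
$Z_0$. This is routine.

We may replace $Z$ by any nonsingular variety that is proper and
birational over it. Indeed, a class $C$ found there can be pushed
forward to $Z$, and the Jacobian ideals still agree by the chain
rule.\footnote{If $Z$ is singular, take the Jacobian ideal of $v$ to be
the $0$-th Fitting ideal of $\Omega_{Z/V}$, and argue as follows.
Locally write
$v^*(dx_1\wedge\dots\wedge dx_n)=\rho\,w^*(dy_1\wedge\dots\wedge dy_n)$,
where $x_i$, $y_i$ are coordinates on $V$, $W$ and $\rho$ is a rational
function. Embed $Z$ locally in $\Abb^{n+r}$. The Jacobian ideal of $v$
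is generated by the determinants of $(dg_1,\dots,dg_r,dx_1,\dots,dx_n)$
with the $g_i$ in the ideal of $Z$, so it is $\rho$ times that of $w$.
If the two ideals agree, then $\rho$ and $\rho^{-1}$ are integral over
$\cO_Z$. Hence $\rho$ is a unit on any resolution of $Z$, as required.}
By Chow's lemma and resolution, we may thus assume that $Z$ is
nonsingular and quasi-projective. Let $Z_0$ be the zero locus of the
common Jacobian ideal.

Let $M$ be a sufficiently high power of an ample line bundle on $Z$.
The $\cO_V$-algebra $\bigoplus_{r\ge0}v_*(M^r)$ is then generated in
degree one, and its $\Proj$ is $Z$. The sheaf $v_*M$ is torsion-free of
rank one and $V$ is nonsingular, so $v_*M=\fa\otimes\Lambda$, where
$\Lambda=(v_*M)^{\vee\vee}$ is invertible and $\fa$ is an ideal whose
zero locus $A$ has codimension at least two. Each $v_*(M^r)$ is a
torsion-free rank one quotient of $(v_*M)^{\otimes r}$, and so equals
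$\fa^r\otimes\Lambda^r$. Therefore $v$ is the blow-up of $\fa$.

In particular $Z_0\subset v^{-1}(A)$. Conversely, if $p\notin Z_0$ then
$v$ is \'etale at $p$. By Zariski's main theorem, $v$ is an isomorphism
over a neighborhood of $v(p)$. There $\fa$ is invertible, and hence
trivial, since $A$ has codimension at least two. Thus $v^{-1}(A)=Z_0$.

The same reasoning applies to $w$. So Theorem~\ref{basic} holds for
both $V$ and $W$ with the same variety $Z'=R(Z,Z_0)$ and the same
divisors $E_j$. The multiplicities $\mu_j$ also agree, by the chain
rule. Let $C$ be the push-forward to $Z$ of
$$\sum_{I\subset J}b_I\,c(E_I)\in (A_*Z')_\Qbb.$$
Then $v_*(C)=c(V)$ and $w_*(C)=c(W)$, which proves
Theorem~\ref{main}.\qed

\medskip
The class on $Z'$ displayed above is the one found in \cite{Al1}. There
it is defined by applying MacPherson's transformation to the function
whose value at $p$ is $\prod_{E_j\ni p}(\mu_j+1)^{-1}$. This value is
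$\prod_{E_j\ni p}(1+b_j)=\sum_{E_I\ni p}b_I$, so the two classes agree.
Aluffi's route also yields an identity in the localized Grothendieck
ring and a formula for arbitrary constructible subsets of $V$
(\cite{Al1}, Theorems~2.1 and~3.1). The present proof neither uses nor
reproves those statements.

\end{document}
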